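\documentclass[a4paper,11pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bS}{\bar\Sigma}
\newcommand{\bT}{\bar\Theta}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip\noindent}

\begin{document}

\title{The sharp threshold between uniform shear and \\ shear band formation in thermoviscoplasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A layer of metal sheared at high speed may deform uniformly or concentrate its deformation in shear bands. For the adiabatic power law $\sigma=\theta^{-\alpha}\gamma^m\gamma_t^n$, the outcome has long been expected to depend on the sign of $q=-\alpha+m+n$. We prove this for the nonlinear problem with inertia, strain hardening and prescribed boundary velocities. For $q>0$ the uniform shear attracts all nearby solutions, and under net softening it attracts every solution. The proof rests on an identity that closes after averaging in space and produces a Lyapunov functional. For $q<0$, generic solutions that pass the peak of the stress localize on a closed set of measure zero; these include generic perturbations of the uniform shear. The temperature becomes infinite on that set and stays bounded away from it. Here the key is a monotonicity property of an adjoint system, which bounds the effect of inertia over the whole evolution. For the isothermal strain softening model, localization is generic among all data.
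\end{abstract}

\section{Introduction}

This paper concerns the hyperbolic-parabolic system
\begin{equation}\label{sys}
\rho v_t=\sigma_x,\qquad \gamma_t=v_x,\qquad \theta_t=\sigma v_x,\qquad \sigma=\theta^{-\alpha}\gamma^m v_x^n,
\end{equation}
for $0\le x\le1$ and $t>0$, with the boundary conditions
\begin{equation}\label{bc}
v(0,t)=0,\qquad v(1,t)=1 .
\end{equation}
It models the adiabatic shearing of a layer of metal between two plates. The unknowns are the velocity $v$, the plastic strain $\gamma$, the temperature $\theta$ and the stress $\sigma$, and $\rho>0$ measures inertia. The exponents $\alpha>0$, $m\ge0$ and $0<n<1$ measure thermal softening, strain hardening and strain-rate sensitivity.

The problem has uniform shearing solutions, in which $v=x$ and the other fields depend on $t$ alone. If $\alpha>m$, the stress of such a solution eventually decreases. This is called net softening. For $n=0$ it causes Hadamard instability, and for $n>0$ it competes with viscosity. The basic question is whether nonuniformities die out or develop into shear bands. The quasi-static analysis of Molinari and Clifton \cite{MC} and the formal expansion of Katsaounis and Tzavaras \cite{KT} predict that the answer is given by the sign of
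\[
q=-\alpha+m+n .
\]
Stability for $q>0$ has been proved when $m=0$ or $\alpha=0$ \cite{DH,Tz86a,Tz86b}. For the full system, even the linearized problem is listed as open in \cite[\S2.3]{LKT}. For $q<0$, Lee and Tzavaras \cite{LT} and Lee, Katsaounis and Tzavaras \cite{LKT} constructed self-similar localizing solutions on the whole line. These special solutions leave open what becomes of a perturbation of the uniform shear.

We prove that $q=0$ is the exact threshold for the nonlinear problem \eqref{sys}--\eqref{bc}.
\begin{itemize}
\item[(a)] If $q>0$, the uniform shear is asymptotically stable. When $\alpha\ge m$ it attracts \emph{every} solution. When $\alpha<m$ it attracts data of any size if the inertia is small enough (Theorem \ref{thm:stab}).
\item[(b)] If $q<0$, there is an open set of data, containing all uniform states and also large data, in which generic solutions localize completely. The temperature tends to infinity on a closed null set and stays bounded away from it. An explicit condition on the data locates this set (Theorem \ref{thm:loc}).
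\item[(c)] For the isothermal model of \cite{LT}, localization is generic among all data, throughout the unstable range (Theorem \ref{thm:iso}).
\end{itemize}

When $m=0$ or $\alpha=0$, the flow rule can be integrated at each material point in terms of the stress history. No such formula is available when both effects are present, and we use two substitutes. First, the time derivative of $\gamma^{1+m/n}\theta^{1-\alpha/n}$ is \emph{linear} in $(\gamma,\theta)$, with coefficients depending only on the stress. Averaging this identity in $x$ leads to a Lyapunov functional. Second, once the stress has begun to decrease, the temperature at a given time is more sensitive to earlier values of the stress than to later ones. Since $\sigma_x=\rho v_t$ and $0\le v\le1$, this bounds the total effect of inertia, however strongly the solution localizes.

Some questions are left open. We do not treat $q=0$, large data with large inertia when $\alpha<m$, or solutions with $q<0$ that never pass the peak of the stress. Genericity refers to the $C^1$ topology for the initial strain and temperature. We do not decide whether the band forms in finite or infinite time.

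Section \ref{sec:back} reviews the background and fixes the class of solutions. Section \ref{sec:rel} introduces relative perturbations and derives estimates common to both regimes. Stability is proved in Section \ref{sec:stab} and localization in Section \ref{sec:loc}. Section \ref{sec:iso} treats the isothermal model, and Section \ref{sec:beh} describes the localizing solutions. The local theory is recalled in the appendix.

\section{Background and Formulation of the Problem}\label{sec:back}

The equations \eqref{sys} express the balance of momentum, kinematic compatibility and the balance of energy, with elasticity and heat conduction neglected. They contain the mechanism proposed by Zener and Hollomon \cite{ZH}; see also \cite{CDHS,Wr}. Plastic work heats the material, and a hotter region is weaker, so it takes a larger share of the imposed shear. Strain hardening and strain-rate hardening oppose this feedback.

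Because the uniform shear depends on time, its stability is measured by ratios to the base solution \cite{FM,MC}. The nonlinear theory began with Dafermos and Hsiao \cite{DH} and Tzavaras \cite{Tz86a,Tz86b}; the survey \cite{Tz92} describes it. In the unstable range with $m=0$, Tzavaras \cite{Tz87} obtained blow-up when the boundary \emph{stress} is prescribed. For a Newtonian fluid, Bertsch, Peletier and Verduyn Lunel \cite{BPV} showed that a global solution with a large enough temperature perturbation tends to a shear band. Computations show a collapse of the stress as the band forms \cite{WW}. Self-similar localizing solutions appear in \cite{KOT,KLT,LT,LKT}. We borrow the energy identity and the parabolic equation for the stress from this literature.

Throughout, $0<n<1$. Except in Section \ref{sec:iso}, $\alpha>0$ and $m\ge0$. Set
\[
A=\frac\alpha n,\quad M=\frac mn,\quad a=M+1,\quad b=A-1,\quad k=A-M-1=-\frac qn .
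\]
Let $u=v_x$ and $\varphi=\theta^A\gamma^{-M}$. For $u>0$, the problem \eqref{sys}--\eqref{bc} is equivalent to
\begin{equation}\label{stress}
\begin{gathered}
\sigma_t=\frac{n\sigma}{\rho u}\,\sigma_{xx}+\sigma u\Big(\frac m\gamma-\frac{\alpha\sigma}\theta\Big),\qquad \sigma_x(0,t)=\sigma_x(1,t)=0,\\
\gamma_t=u,\qquad \theta_t=\sigma u,\qquad u=\sigma^{1/n}\varphi ,
\end{gathered}
\end{equation}
together with $\int u\,dx=1$. Indeed, the first equation is $\rho u_t=\sigma_{xx}$, so this constraint is preserved, and $v=\int_0^xu$. In particular $0\le v\le1$, and $\gamma$ and $\theta$ increase with $t$.

Fix $\mu\in(0,1)$. The phase space $X$ consists of the triples of positive functions
\[
U=(\sigma_0,\gamma_0,\theta_0)\in C^{2+\mu}\times C^1\times C^1\quad\text{with}\quad \sigma_0'(0)=\sigma_0'(1)=0,\quad \int_0^1u_0\,dx=1 .
\]
It is a Baire space. We say that $U$ has \emph{size at most} $K_0$ if $K_0^{-1}\le\sigma_0,\gamma_0,\theta_0\le K_0$ and $|\sigma_0'|\le K_0$. The following standard facts hold for any real $\alpha,m$; see the appendix.

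\begin{proposition}\label{prop:local}
Each $U\in X$ generates a unique positive solution of \eqref{stress} on a maximal interval $[0,t^*)$. On compact time intervals $\sigma\in C^{2+\mu,1+\mu/2}$ and $\gamma,\theta\in C^1$. For $t>0$, also $\sigma_t\in C^{2,1}$. Moreover:
\begin{itemize}
\item[(i)] If $t^*<\infty$, then $\sigma+\gamma+\theta$ is unbounded.
\item[(ii)] Let $U_j\in X$ tend to $U$ in $C^{2+\mu}\times C^\mu\times C^\mu$, and let $T<t^*$. For large $j$ the solutions exist on $[0,T]$, and $\sigma,\sigma_x,\sigma_t,\gamma,\theta$ converge uniformly there.
\end{itemize}
\end{proposition}

\section{Relative Perturbations}\label{sec:rel}

A solution is compared with the uniform shear
\[
\gamma_s=t+\int_0^1\gamma_0\,dx,\qquad \theta_s=\beta^{-\frac1{1+\alpha}}\gamma_s^\beta,\qquad \sigma_s=\frac{\beta\theta_s}{\gamma_s},\qquad\text{where }\ \beta=\frac{1+m}{1+\alpha}.
\]
Every spatially uniform solution is asymptotic to one of these. Put $\Gamma=\gamma/\gamma_s$, $\Theta=\theta/\theta_s$, $\Sigma=\sigma/\sigma_s$ and $\tau=\log\gamma_s$. Then $\int\Gamma\,dx=\int u\,dx=1$ and
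\begin{gather}
\Gamma_\tau=u-\Gamma,\qquad \Theta_\tau=\beta(\Sigma u-\Theta),\qquad u=\Sigma^{1/n}\Theta^A\Gamma^{-M},\label{rel}\\
\Sigma_\tau=\frac{n\Sigma}{\eps u}\Sigma_{xx}+\Sigma G,\qquad G=1-\beta+m\frac u\Gamma-\alpha\beta\frac{\Sigma u}\Theta,\qquad \eps=\frac{\rho}{\beta\theta_s}.\label{relS}
\end{gather}
Note that $\eps$ is a constant multiple of $e^{-\beta\tau}$. Define also
\[
p=\frac{1+m+n}{1+\alpha},\qquad \omega=1-\frac1p=\frac q{1+m+n},\qquad \bar\theta=\int_0^1\theta\,dx .
\]
In Lemmas \ref{lem:int}, \ref{lem:lower} and \ref{lem:upper}, the constants $c,C$ depend only on the exponents, on the size $K_0$ of the data, on $\max(1,\rho)$, and on any parameter displayed.

\begin{lemma}\label{lem:int}
Let $q\ne0$, $0\le t'\le t<t^*$ and $x,x'\in[0,1]$. Then
\begin{gather}
\Big|\int_{t'}^t\big(\sigma(x,\cdot)-\sigma(x',\cdot)\big)\Big|\le\rho,\qquad
\Big|\bar\theta(t)-\bar\theta(t')-\int_{t'}^t\sigma(x,\cdot)\Big|\le2\rho,\label{impulse}\\
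\gamma^{1+m+n}\le C\gamma_s^n\,\theta^{1+\alpha},\quad\text{that is,}\quad\Gamma^p\le C\Theta,\label{holder}\\
\int_{t'}^t\sigma(x,\cdot)\le C\gamma_s(t)^{\beta(1-\omega)}\max\{\theta(x,t')^\omega,\theta(x,t)^\omega\}.\label{Sbound}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{impulse} follow from $\sigma_x=\rho v_t$, from $0\le v\le1$, and from the energy identity $\frac d{dt}\int(\theta+\frac\rho2v^2)\,dx=\sigma(1,t)$. Since $\theta^\alpha\theta_t=\gamma^mu^{1+n}$, the time derivative of $\gamma^{(1+m+n)/(1+n)}$ is a constant times $(\theta^\alpha\theta_t)^{1/(1+n)}$. H\"older's inequality in time gives \eqref{holder}. Using \eqref{holder},
\[
\sigma^{1+1/n}=\gamma^M\theta^{-A}\theta_t\le C\gamma_s^{\frac m{1+m+n}}\,\theta^{\,\omega\frac{1+n}n-1}\,\theta_t .
\]
Integrate over $[t',t]$ and apply H\"older's inequality again. This gives \eqref{Sbound}, because $\beta(1-\omega)=\frac{1+m}{1+m+n}$.
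\end{proof}

\section{Stability of the uniform shear}\label{sec:stab}

\begin{theorem}\label{thm:stab}
Let $\alpha>0$, $m\ge0$, $0<n<1$ and $q>0$. Assume one of the following:
\begin{itemize}
\item[(a)] $\alpha\ge m$, while $\rho>0$ and $U\in X$ are arbitrary;
\item[(b)] $U$ has size at most $K_0$, where $K_0$ is arbitrary, and $\rho\le\rho_0(K_0,\alpha,m,n)$;
\item[(c)] $\rho>0$ is arbitrary, and $U$ is sufficiently close in $X$ to a given constant datum.
\end{itemize}
Then $t^*=\infty$, and there are constants $c,C>0$ such that
\begin{equation}\label{conv}
\max_x\big(|u-1|+|\Gamma-1|+|\Theta-1|+|\Sigma-1|\big)\le C(1+t)^{-c}.
\end{equation}
\end{theorem}

The proof has three parts:
\begin{itemize}
\item[(i)] We bound the relative perturbations and show that $\Sigma$ becomes uniform in $x$.
\item[(ii)] We construct a Lyapunov functional, which shows that the mean stress varies slowly.
\item[(iii)] We apply the Poincar\'e--Bendixson theorem to the motion of a material point.
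\end{itemize}
In this section $q>0$, so that $p>1$, $0<\omega<1$ and $A-M<1$.

\subsection{A priori bounds}

\begin{lemma}\label{lem:lower}
On $[0,t^*)$ we have $\Gamma\ge c$, $\Theta\ge c$ and $\min_x\Sigma\le C_0$.
\end{lemma}

\begin{proof}
By \eqref{impulse} and \eqref{Sbound},
\begin{equation}\label{mean}
\bar\theta\le C+C\gamma_s^{\beta(1-\omega)}\min_x\theta^\omega .
\end{equation}
As $\min_x\theta\le\bar\theta$, this gives $\bar\theta\le C\gamma_s^\beta$. Jensen's inequality and \eqref{holder} give $1\le\int\Gamma^p\le C\int\Theta$, so $\bar\theta\ge c\gamma_s^\beta$. Now \eqref{mean} yields $\Theta\ge c$ when $\gamma_s$ is large.

Choose $t'$ with $\gamma_s(t')=\gamma_s(t)/L$, where the constant $L$ is so large that $\bar\theta(t)-\bar\theta(t')\ge c\gamma_s(t)^\beta$. For large $\gamma_s(t)$, \eqref{impulse} and H\"older's inequality give
\[
c\gamma_s(t)^\beta\le\int_{t'}^t\theta^{-\alpha}\gamma^mu^n\le C\gamma_s(t)^{1-n-\alpha\beta}\,\gamma(x,t)^{m+n}.
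\]
Since $\beta(1+\alpha)=1+m$, this says $\Gamma\ge c$. For bounded $\gamma_s$, both lower bounds follow from $\gamma\ge\gamma_0$ and $\theta\ge\theta_0$.

Finally, $\Gamma\le2$ on a set of measure at least $\frac12$. There $u\ge c\Sigma^{1/n}$, and $\int u=1$ bounds $\min_x\Sigma$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $\Sigma\le S$ up to some time, then $\Gamma,\Theta,u,|G|\le C(S)$ up to that time.
\end{lemma}

\begin{proof}
Fix $x$ and let $\Gamma^*$ be the running maximum of $\Gamma(x,\cdot)$. By \eqref{rel},
\[
(\Theta-\beta S\Gamma)_\tau\le-\beta(\Theta-\beta S\Gamma)+\beta S(1-\beta)\Gamma ,
\]
so $\Theta\le C(S)\Gamma^*$. At a time $t>0$ when $\Gamma=\Gamma^*$ we have $\Gamma_\tau\ge0$, and hence $\Gamma\le u\le C(S)\Gamma^{A-M}$. As $A-M<1$, this bounds $\Gamma^*$. The other bounds follow with Lemma \ref{lem:lower}.
\end{proof}

\begin{lemma}\label{lem:equil}
In cases (a) and (b), $t^*=\infty$, $\Sigma$ is bounded, and $\int\Sigma_x^2\,dx\le Ce^{-\beta\tau}$.
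\end{lemma}

\begin{proof}
Let $\mathcal I=\int\Sigma_x^2$, $\mathcal J=\int\Sigma\Sigma_{xx}^2/u$ and $\bS=\int\Sigma u$. Write $\|\cdot\|$ for the maximum norm in $x$. Multiplying \eqref{relS} by $-2\Sigma_{xx}$ gives
\[
\mathcal I_\tau\le-\frac n\eps\mathcal J+\frac\eps n\bS\|G\|^2 .
\]
Also $\mathcal I=-\int\Sigma\Sigma_{xx}\le(\mathcal J\bS)^{1/2}$. Therefore
\begin{equation}\label{I}
\mathcal I_\tau\le\frac1{n\eps\bS}\Big(-n^2\mathcal I^2+\big(\eps\|G\|\bS\big)^2\Big),\qquad \bS\le\|\Sigma\|\le C_0+\mathcal I^{1/2}.
\end{equation}
Put $\delta_0=\frac n2(2+C_0)^{-2}$. On any time interval on which
\begin{equation}\label{small}
\eps\|G\|\le\delta_0(1+\|\Sigma\|),
\end{equation}
\eqref{I} shows that $\mathcal I$ decreases whenever $\mathcal I\ge1$.

\emph{Case (a).} Take $K>\max_x\max(\sigma_0,\theta_0/\gamma_0)$. As long as $\sigma\le K$, we have $\theta<K\gamma$. At a first point where $\sigma=K$, \eqref{stress} and $\alpha\ge m$ would give $\sigma_t<0$, which is impossible. Hence $\sigma<K$ and $\theta<K\gamma$ on $[0,t^*)$. Lemma \ref{lem:upper} and Proposition \ref{prop:local}(i) give $t^*=\infty$. Next,
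\[
\eps G=\eps(1-\beta)+\rho\Sigma\Big(m\frac u{\sigma\gamma}-\alpha\frac u\theta\Big),\qquad
\frac u{\sigma\gamma}=\sigma^{\frac1n-1}\Big(\frac\theta\gamma\Big)^A\gamma^{-q/n}\le C\gamma^{-q/n}.
\]
The quotient $u/\theta=\sigma^{1/n}\theta^b\gamma^{-M}$ is at most $C\gamma^{-q/n}$ if $b\ge0$, and at most $C\theta^b$ if $b<0$. By Lemma \ref{lem:lower}, both quotients tend to zero uniformly. So \eqref{small} holds for large $\tau$, and $\mathcal I$ and $\Sigma$ are bounded.

\emph{Case (b).} Let $\rho\le1$. Let $I_0\ge1$ be a bound for the initial value of $\mathcal I$ that depends only on $K_0$ and the exponents, and put $S=C_0+I_0^{1/2}+1$. While $\Sigma\le S$, Lemma \ref{lem:upper} gives $\eps\|G\|\le C(S)\rho\le\delta_0$, provided $\rho_0$ is small. Then $\mathcal I\le I_0$, so $\Sigma\le S-1$. By continuity this holds on $[0,t^*)$, and again $t^*=\infty$.

In both cases $G$ and $\bS$ are now bounded. For large $L$, \eqref{I} gives $\mathcal I_\tau<-\beta L\eps$ whenever $\mathcal I=L\eps$. Hence $\mathcal I\le L\eps$ for all time if $L$ is large enough.
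\end{proof}

\subsection{A Lyapunov functional}

We remain in case (a) or (b). In this subsection, $\approx$ and $\lessapprox$ denote equality and inequality up to $O(e^{-\beta\tau/2})$. Thus $\Sigma\approx\bS$ uniformly in $x$. Introduce
\[
\bT=\int\Theta\,dx,\qquad P=\int\Gamma^a\Theta^{-b}\,dx,\qquad y=\frac{\bS}{\bT},\qquad z=\frac{\bS^{1/n}\,\bT}P,\qquad d=a-b\beta .
\]
Since $\int u=1$, $\max_x\Sigma$ is bounded below. So for large $\tau$ the quantities $\Sigma,\Gamma,\Theta,P,y,z$ stay in a compact subset of $(0,\infty)$. Also
\[
d=\frac{m-\alpha}{n(1+\alpha)}+1+\beta>0,
\]
because $m-\alpha>-n$.

\begin{proposition}\label{prop:lyap}
$\int^\infty(y-1)^2\,d\tau<\infty$.
\end{proposition}

\begin{proof}
\step{1}{An identity that closes.}
From \eqref{rel},
\begin{equation}\label{key}
(\Gamma^a\Theta^{-b})_\tau=\Sigma^{1/n}(a\Theta-b\beta\Sigma\Gamma)-d\,\Gamma^a\Theta^{-b}.
\end{equation}
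The first term on the right is linear in $(\Gamma,\Theta)$. Integrating \eqref{rel} and \eqref{key} in $x$ and using $\int\Gamma=1$, we find
\begin{equation}\label{TP}
(\log\bT)_\tau=\beta(y-1),\qquad \big(\log(P\bT^b)\big)_\tau\approx(a-b\beta y)(z-1).
\end{equation}

\step{2}{There is a bounded function $\mathcal F(\tau)$ with $\mathcal F_\tau\lessapprox-\beta y(z-1)$.}
Let $\nu=a/A$, $N=\int\Gamma^\nu$, $\pi=\Gamma^\nu/N$ and $w=\Theta\Gamma^{-\nu}$. Write $\langle\cdot\rangle$ for the mean with respect to the probability density $\pi$. Then $u/\Gamma=\Sigma^{1/n}w^A$, and
\[
z=\bS^{1/n}\frac{\langle w\rangle}{\langle w^{-b}\rangle},\qquad (\log N^A)_\tau\approx a\big(\bS^{1/n}\langle w^A\rangle-1\big).
\]
If $b\ne0$, put $\mathcal F=b^{-1}\log(P\bT^bN^{-A})$. Chebyshev's integral inequality for the monotone functions $w^A$ and $w^{-b}$, whose product is $w$, gives
\[
b\big(\langle w^A\rangle\langle w^{-b}\rangle-\langle w\rangle\big)\ge0 .
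\]
Together with \eqref{TP},
\[
\mathcal F_\tau\lessapprox b^{-1}\big[(a-b\beta y)(z-1)-a(z-1)\big]=-\beta y(z-1).
\]
If $b=0$, put $\vartheta=\Theta/\bT$ and $\mathcal F=\int\pi\log(\pi/\vartheta)$. In this case $\pi_\tau\approx az(\vartheta-\pi)$, $\vartheta_\tau\approx\beta y(u-\vartheta)$ and $\pi u/\vartheta\approx z\Gamma$. Thus
\[
\mathcal F_\tau\approx az\int(\vartheta-\pi)\log\frac\pi\vartheta\,dx-\beta y(z-1),
\]
and the integral is nonpositive. (In both cases $\mathcal F$ is the R\'enyi divergence of order $A$ of $\pi$ from $\Theta/\bT$.)

Write $Y=y-1$ and $Z=z-1$. Combining this step with \eqref{TP} gives
\begin{equation}\label{half}
\Big(\frac d\beta\mathcal F+\log(P\bT^b)\Big)_\tau\lessapprox-aYZ .
\end{equation}

\step{3}{Completion of the product $YZ$.}
Let $\Lambda=y/z^n=P^n\bT^{-1-n}$. By \eqref{TP},
\[
(\log\Lambda)_\tau\approx n(d-b\beta Y)Z-(1+m)Y .
\]
For $\psi$ in the interval $\big(-\frac1{nd},\frac1{1+m}\big)$, set $y_0=1+nd\psi$ and $z_0=1-(1+m)\psi$. The map $\psi\mapsto y_0/z_0^n$ is an increasing bijection of this interval onto $(0,\infty)$. Let $\psi(\Lambda)$ be its inverse. The affine function $1-nb\beta\psi$ takes the values $a/d$ and $\frac{1+n}{1+\alpha}$ at the endpoints, so it is positive on the interval. We may therefore define $f$ by
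\[
\Lambda f'(\Lambda)=\frac{\psi(\Lambda)}{1-nb\beta\psi(\Lambda)} .
\]
Substituting,
\begin{align*}
YZ-f(\Lambda)_\tau&\approx\frac{YZ-nd\psi Z+(1+m)\psi Y}{1-nb\beta\psi}\\
&=\frac{(y-y_0)(z-z_0)+nd(1+m)\psi^2}{1-nb\beta\psi}.
\end{align*}
We have $z=(y/\Lambda)^{1/n}$ and $z_0=(y_0/\Lambda)^{1/n}$, and all these quantities stay in a compact subset of $(0,\infty)$. Hence $(y-y_0)(z-z_0)\ge c(y-y_0)^2$. Since $y_0-1=nd\psi$, the last fraction is at least $c(y-1)^2$. By \eqref{half}, the bounded functional
\[
\mathcal L=\frac d\beta\mathcal F+\log(P\bT^b)+af(\Lambda)
\]
satisfies $\mathcal L_\tau\lessapprox-c(y-1)^2$. Integration in $\tau$ proves the proposition.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}
\step{1}{Convergence in cases (a) and (b).}
Let $\tau_j\to\infty$, and pass to a subsequence along which $\bT(\tau_j)\to\kappa>0$. By \eqref{TP} and Proposition \ref{prop:lyap}, $\bT(\tau_j+\cdot)\to\kappa$ locally uniformly. Consequently $\Sigma(x_j,\tau_j+\cdot)\to\kappa$ in $L^2_{\rm loc}$, for any points $x_j$. By the Arzel\`a--Ascoli theorem, a subsequence of $(\Gamma,\Theta)(x_j,\tau_j+\cdot)$ converges to a complete orbit of
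\begin{equation}\label{planar}
\Gamma_\tau=u-\Gamma,\qquad\Theta_\tau=\beta(\kappa u-\Theta),\qquad u=\kappa^{1/n}\Theta^A\Gamma^{-M}.
\end{equation}
This orbit lies in a compact subset of the open quadrant.

The only equilibrium of \eqref{planar} in the quadrant is $\Gamma=\kappa^{(1+\alpha)/q}$, $\Theta=\kappa\Gamma$. Its Jacobian has trace $-d<0$ and determinant $\beta q/n>0$, so it is a sink. After division by $u$, the vector field has divergence $-d/u<0$, so Dulac's criterion excludes periodic orbits. By the Poincar\'e--Bendixson theorem \cite{Pe}, the backward limit set of our orbit contains the sink. The orbit is therefore the sink itself.

As the $x_j$ were arbitrary, $\Gamma(\cdot,\tau_j)\to\kappa^{(1+\alpha)/q}$ uniformly, and $\int\Gamma=1$ forces $\kappa=1$. Hence $\Gamma,\Theta\to1$ uniformly as $\tau\to\infty$. Then $\int u=1$ and Lemma \ref{lem:equil} give $\Sigma,u\to1$.

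\step{2}{The rate.}
The difference of the values of $(\Gamma,\Theta)$ at two material points solves a linear system with a source $O(e^{-\beta\tau/2})$. Its matrix tends to the Jacobian of the sink, uniformly in the two points. So the oscillations in $x$ of $\Gamma$, $\Theta$ and $u$ are $O(e^{-c\tau})$. Up to errors of this order, $\Gamma=u=1$, $\Theta=\bT$, $\Sigma=\bT^{-\alpha}$ and $\bT_\tau=\beta(\bT^{-\alpha}-\bT)$. This gives \eqref{conv}.

\step{3}{Case (c).}
For $L>0$ and $t_1\ge0$, the functions $(L^{1-\beta}\sigma,L^{-1}\gamma,L^{-\beta}\theta)(x,t_1+Lt)$ solve \eqref{stress} with $\rho$ replaced by $\rho L^{-\beta}$. This scaling preserves the relative perturbations. Apply it to the given uniform solution, with $L=\gamma_s(t_1)$. As $t_1\to\infty$, the rescaled data converge to fixed positive constants and $\rho L^{-\beta}\to0$. Fix $t_1$ large. By Proposition \ref{prop:local}(ii), all nearby solutions exist up to $t_1$, and after rescaling they fall under case (b).
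\end{proof}

\section{Formation of shear bands}\label{sec:loc}

In this section $q<0$, so that $k>0$, $b>0$ and $\omega<0$.

\begin{definition}
A solution is \emph{post-peak} at time $t_0$ if $\sigma_t<0$ and $\sigma\gamma<\theta$ on $[0,1]\times\{t_0\}$. We denote by $\mathcal U\subset X$ the set of data whose solution is post-peak at some time $t_0\in[0,t^*)$.
\end{definition}

The set $\mathcal U$ is open by Proposition \ref{prop:local}(ii). It contains every constant datum, since along a uniform solution $\sigma\gamma/\theta\to\beta\in(m/\alpha,1)$. It also contains all data with constant $\sigma_0$ and $\frac m\alpha\theta_0<\sigma_0\gamma_0<\theta_0$, however nonuniform $\gamma_0$ and $\theta_0$ are.

\begin{theorem}\label{thm:loc}
Let $\alpha>0$, $m\ge0$, $0<n<1$, $q<0$ and $\rho>0$. Let $U\in\mathcal U$, with solution post-peak at time $t_0$.
\begin{itemize}
\item[(a)] As $t\to t^*$, $\theta^{-b}$ converges uniformly to a Lipschitz function. Its zero set $B$, the \emph{band}, is not empty. On $B$ both $\theta$ and $\gamma$ tend to infinity. On compact subsets of $[0,1]\setminus B$, $\theta$ stays bounded. If $t^*<\infty$, then $|B|=0$.
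\item[(b)] Let $t_0\le t_1<t^*$. The band contains no point $x\in(0,1)$ at which
\begin{equation}\label{crit}
|\theta_x|>\sigma|\gamma_x|+\rho\Big(1+\frac1n\Big)u\qquad\text{at time }t_1 .
\end{equation}
The same is true at an endpoint, if $\theta(\cdot,t_1)$ increases into the interior there.
\item[(c)] For every $\delta>0$, the set of data with $|B|\ge\delta$ is nowhere dense in $\mathcal U$. Hence $|B|=0$ for a residual set of data in $\mathcal U$.
\end{itemize}
In particular, every constant datum is a limit in $X$ of data for which $|B|=0$, and every uniform shearing solution is unstable.
\end{theorem}

\begin{remark}\label{rem:ex}\rm
Take $\sigma_0$ and $\gamma_0$ constant, with $\frac m\alpha\theta_0<\sigma_0\gamma_0<\theta_0$. If $\theta_0'<-\rho(1+\frac1n)u_0$ everywhere, then $B=\{0\}$. If $\theta_0\in C^2$ and its only critical point is a nondegenerate interior maximum $x_0$, then $B\subset\{|x-x_0|\le C\rho\}$ for small $\rho$.
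\end{remark}

The argument runs as follows:
\begin{itemize}
\item[(i)] We show that the stress keeps decreasing.
\item[(ii)] We represent $\theta_x$ through an adjoint system and bound the inertial term.
\item[(iii)] We derive an open condition that excludes a point from $B$, and we meet it on most of the interval by a small perturbation of the data.
\end{itemize}

\subsection{Monotonicity of the stress}

\begin{lemma}\label{lem:mono}
For $t_0\le t<t^*$ we have $\sigma_t\le0$ and $\sigma\gamma\le\theta$. If $t^*=\infty$, then $\sigma\to0$ uniformly.
\end{lemma}

\begin{proof}
Put $\chi=\sigma_t$, $r=u/\gamma$, $s=\sigma\gamma/\theta$ and $w=u_t/u$. Then
\[
w=\frac\chi{n\sigma}+r(As-M),\qquad r_t=r(w-r),\qquad s_t=s\Big(\frac\chi\sigma+r-rs\Big).
\]
Differentiating $\rho u_t=\sigma_{xx}$ in time gives $\rho u(w_t+w^2)=\chi_{xx}$, that is,
\[
\frac{\rho u}{n\sigma}\chi_t=\chi_{xx}+c(x,t)\chi-\rho ur^2\Big[(As-M)^2+\big(Abs^2-2AMs+aM\big)\Big].
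\]
The coefficient $c(x,t)$ is bounded on compact time intervals, and $\chi_x=0$ at the boundary. The last quadratic in $s$ has discriminant $-4AMk\le0$, so it is nonnegative. The maximum principle gives $\chi\le0$. Then $(\theta-\sigma\gamma)_t=-\sigma_t\gamma\ge0$. Finally, \eqref{Sbound} with $\omega<0$ gives $(t-t_0)\sigma(x,t)\le C\gamma_s^{(1+m)/(1+m+n)}$.
\end{proof}

\subsection{The adjoint system}

Fix $x$. Differentiating the ordinary differential equations in \eqref{stress} with respect to $x$, and using $\sigma_x=\rho v_t$, we obtain
\begin{equation}\label{var}
\partial_t\begin{pmatrix}\gamma_x\\\theta_x\end{pmatrix}
=u\Big(A\frac{\theta_x}\theta-M\frac{\gamma_x}\gamma\Big)\begin{pmatrix}1\\\sigma\end{pmatrix}
+\rho v_t\,u\begin{pmatrix}1/(n\sigma)\\1+1/n\end{pmatrix}.
\end{equation}
Given a final time $t\in[t_0,t^*)$, let $\ell=(\ell_1,\ell_2)=\ell(\,\cdot\,;t)$ be the solution on $[t_0,t]$ of the adjoint system
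\begin{equation}\label{adj}
\dot\ell_1=\frac M\gamma H,\qquad\dot\ell_2=-\frac A\theta H,\qquad H=u(\ell_1+\sigma\ell_2),\qquad\ell(t;t)=(0,1).
\end{equation}
The dot denotes the derivative in the running time. Set
\[
\lambda=-\frac{\ell_1}{\ell_2},\qquad h=\frac H{n\sigma}+u\ell_2 .
\]
Then \eqref{var} and \eqref{adj} give
\begin{equation}\label{dual}
(\ell_1\gamma_x+\ell_2\theta_x)^{\displaystyle\cdot}=\rho\,h\,v_t .
\end{equation}
The function $h$ is the sensitivity of the final temperature to the stress at earlier times.

\begin{lemma}\label{lem:adj}
On $[t_0,t]$ the following hold.
\begin{itemize}
\item[(i)] $\ell_2$ is nonincreasing, $0\le\lambda\le\sigma$, and $0<h\le(1+\frac1n)u\ell_2$.
\item[(ii)] $\varphi\ell_2$ and $h$ are nonincreasing.
\item[(iii)] $\big(\theta(t)/\theta\big)^{1+k/a}\le\ell_2\le\big(\theta(t)/\theta\big)^A$.
\item[(iv)] If $t_0\le t_1\le t_2\le t$, then $|\lambda(t_1;t)-\lambda(t_1;t_2)|\le\sigma(t_2)$.
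\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $u_t/u=\sigma_t/(n\sigma)+u(A\sigma/\theta-M/\gamma)$, we find $\dot H=\sigma_th$. Backward in time, $(H,\ell_2)$ thus solves a linear system with nonnegative coefficients and positive data. So $H>0$ and $\ell_2>0$. It follows that $\ell_2$ decreases and $\ell_1\le0$, which gives (i).

(ii) Let $J=M\theta\ell_2+A\gamma\ell_1$. From \eqref{adj}, $\dot J=u(M\sigma\ell_2+A\ell_1)$. By Lemma \ref{lem:mono},
\[
(J/\gamma)^{\displaystyle\cdot}=-\frac{Mu}{\gamma^2}(\theta-\sigma\gamma)\ell_2\le0 .
\]
As $J(t)=M\theta(t)\ge0$, we have $J\ge0$ on $[t_0,t]$. Now
\[
(\varphi\ell_2)^{\displaystyle\cdot}=-\frac{\varphi u}{\gamma\theta}J\le0,\qquad
(H/\sigma)^{\displaystyle\cdot}=\frac{\sigma_t}\sigma\Big[\Big(\frac1n-1\Big)\frac H\sigma+u\ell_2\Big]\le0 .
\]
Hence $h=H/(n\sigma)+\sigma^{1/n}\varphi\ell_2$ is nonincreasing.

(iii) The upper bound follows from $H\le\sigma u\ell_2=\theta_t\ell_2$. For the lower bound, put $K=J+\theta\ell_2$. Then $0<K\le a\theta\ell_2$, $K(t)=a\theta(t)$ and $\dot K=-k\theta_t\ell_2$. So $K\theta^{k/a}$ is nonincreasing, and
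\[
a\,\theta^{1+k/a}\ell_2\ge K\theta^{k/a}\ge a\,\theta(t)^{1+k/a}.
\]

(iv) Let primes refer to the solution with final time $t_2$. The matrix of \eqref{adj} has trace $-\varphi_t/\varphi$. By Liouville's formula, $\varphi\ell_2\ell_2'(\lambda-\lambda')$ is constant on $[t_1,t_2]$. Thus
\[
(\lambda-\lambda')(t_1)=\frac{(\varphi\ell_2)(t_2)}{(\varphi\ell_2)(t_1)}\,\frac{\lambda(t_2)}{\ell_2'(t_1)} ,
\]
and this lies in $[0,\sigma(t_2)]$ by (i) and (ii).
\end{proof}

Since $h$ is positive and nonincreasing, the second mean value theorem gives
\[
\Big|\int_{t_1}^th\,v_t\Big|\le h(t_1)\sup_{t'}|v(t')-v(t_1)|\le h(t_1).
\]
Integrating \eqref{dual}, we obtain for $t_0\le t_1\le t<t^*$
\begin{equation}\label{rep}
\theta_x(t)=\ell_2(t_1;t)\big[\theta_x(t_1)-\lambda(t_1;t)\gamma_x(t_1)+R\big],\qquad|R|\le\rho\Big(1+\frac1n\Big)u(t_1).
\end{equation}
The remainder $R$ contains the effect of inertia over $[t_1,t]$, and its bound does not depend on $t$.

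\subsection{Proof of the theorem}

\begin{proof}
\step{1}{The band.}
Use \eqref{rep} with $t_1=t_0$, and the upper bound in Lemma \ref{lem:adj}(iii). This gives $|(\theta^{-b})_x|=b\,\theta^{-A}|\theta_x|\le C$. Since $\theta^{-b}$ decreases in time, it converges uniformly to a Lipschitz function $\Phi\ge0$. Let $B=\{\Phi=0\}$.

Suppose $B$ were empty. Then $\theta$ and $\sigma$ would be bounded, and \eqref{holder} would give $\gamma\le C\gamma_s^{n/(1+m+n)}$. Proposition \ref{prop:local}(i) would give $t^*=\infty$, in contradiction with $\int\gamma=\gamma_s$. So $B\ne\emptyset$.

Boundedness of $\sigma$ gives $\theta\le C\gamma$, so $\gamma\to\infty$ on $B$. If $t^*<\infty$, then $\int\gamma$ is bounded, and $|B|=0$ by monotone convergence. This proves (a).

\step{2}{An open condition that excludes a point from the band.}
Suppose that at some $x$, for some $t_0\le t_1\le t_2<t^*$,
\begin{equation}\label{cert}
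\big|\theta_x(t_1)-\lambda(t_1;t_2)\gamma_x(t_1)\big|>\sigma(t_2)|\gamma_x(t_1)|+\rho\Big(1+\frac1n\Big)u(t_1).
\end{equation}
Both sides are continuous in $x$. By Lemma \ref{lem:adj}(iv), on a neighborhood of $x$ the bracket in \eqref{rep} has a fixed sign and modulus at least $c>0$, for all $t\ge t_2$. By the lower bound in Lemma \ref{lem:adj}(iii), $(\theta^{-k/a})_x$ also has a fixed sign and is bounded away from zero there. So the nonnegative limit $\Phi^{k/(ab)}$ is strictly monotone near $x$. It cannot vanish at $x$ if $x$ is an interior point, or if $x$ is an endpoint from which the limit decreases into the interior.

For $t_2=t_1$, \eqref{cert} is \eqref{crit}. This proves (b).

\step{3}{Perturbation of the data.}
Let $U\in\mathcal U$ have $|B|\ge\delta$. By (a), its solution is global. We show that every neighborhood of $U$ contains a nonempty open set on which $|B|<\delta$. This proves (c).

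Let $E(x,t)=(E_1,E_2)$, $t\ge0$, solve the homogeneous part of \eqref{var} with $E(x,t_0)=(0,1)$. Fix $\eta>0$ and define $U_j$ by
\[
(\gamma_0^j,\theta_0^j)=(\gamma_0,\theta_0)+\eta\int_0^xE(x',0)\sin(jx')\,dx',\qquad\sigma_0^j=c_j\sigma_0 .
\]
The constant $c_j$ is chosen so that $\int u_0^j=1$. The integral term is bounded in $C^1$ and tends to zero uniformly, hence in $C^\mu$. Therefore $c_j\to1$, and $U_j\to U$ in the sense of Proposition \ref{prop:local}(ii). For large $j$, $U_j$ lies in $X$ at distance at most $C\eta$ from $U$, where $C$ depends only on $U$ and $t_0$. Its solution is post-peak at $t_0$.

Fix $t_2\ge t_1\ge t_0$. On $[0,t_2]$, the coefficients of \eqref{var} and \eqref{adj} and the source $\rho v_t=\sigma_x$ converge uniformly as $j\to\infty$. So $\lambda^j(t_1;t_2)\to\lambda(t_1;t_2)$ and
\[
(\gamma^j_x,\theta^j_x)(t_1)=(\gamma_x,\theta_x)(t_1)+\eta\sin(jx)E(t_1)+o(1),
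\]
uniformly in $x$. The pairing $\ell\cdot E$ is constant in time. Hence
\[
\mathcal A:=E_2(t_1)-\lambda(t_1;t_2)E_1(t_1)=\frac{\ell_2(t_0;t_2)}{\ell_2(t_1;t_2)}\ge\max\Big\{1,\frac{\varphi(t_1)}{\varphi(t_0)}\Big\},
\]
by Lemma \ref{lem:adj}(i),(ii). Write \eqref{cert} for $U_j$ and divide by $\mathcal A$. The left side becomes $|F(x)+\eta\sin jx|+o(1)$, where $F$ is continuous and independent of $j$. The right side is at most $\epsilon+o(1)$, where
\[
\epsilon=\max_x\Big\{\sigma(t_2)\big(|\gamma_x(t_1)|+\eta|E_1(t_1)|\big)+\rho\Big(1+\frac1n\Big)\sigma(t_1)^{1/n}\varphi(t_0)\Big\}.
\]
By Lemma \ref{lem:mono}, $\epsilon$ can be made as small as we please by choosing first $t_1$ and then $t_2$ large.

The sine spends a fraction at most $C\sqrt\zeta$ of its period in any interval of length $\zeta$. Approximating $F$ within $\epsilon$ by a step function, we get
\begin{equation}\label{sine}
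\limsup_{j\to\infty}\big|\{x:|F(x)+\eta\sin jx|<2\epsilon\}\big|\le C\sqrt{\epsilon/\eta},
\end{equation}
with an absolute constant $C$. Choose $t_1,t_2$ so that the right side is less than $\delta$. For large $j$, the solution with data $U_j$ then satisfies \eqref{cert} on a compact set of measure greater than $1-\delta$. By Proposition \ref{prop:local}(ii) and \eqref{var}, the same holds for all data near $U_j$ in $X$. For these data, Step 2 gives $|B|<\delta$. Since $\eta$ was arbitrary, the proof is complete.
\end{proof}

\section{The isothermal strain softening model}\label{sec:iso}

We turn to $\alpha=0$ and $m<-n$. This is the model of \cite{LT}, whose exponent $m$ is our $-m$. The temperature decouples, and $k=-(m+n)/n>0$. No post-peak assumption is needed here. Its place is taken by a one-sided estimate of the type introduced by Aronson and B\'enilan \cite{AB}.

\begin{theorem}\label{thm:iso}
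Let $\alpha=0$, $0<n<1$, $m<-n$ and $\rho>0$. For every $U\in X$, $\gamma^{-k}$ converges uniformly as $t\to t^*$ to a Lipschitz function, whose zero set $B$ is not empty. For every $\delta>0$, the set of data with $|B|\ge\delta$ is nowhere dense in $X$. Thus, for a residual set of data, the strain becomes infinite on a closed null set and stays bounded on compact subsets of its complement.
\end{theorem}

\begin{proof}
The maximum principle gives $\sigma\le\max\sigma_0$. The flow rule reads
\begin{equation}\label{flow}
(\gamma^{-k})_t=-k\sigma^{1/n}.
\end{equation}
Put $Y=\sigma_t/\sigma$, $r=u/\gamma$ and $w=u_t/u=Y/n+(k+1)r$. From $\rho u_{tt}=(\sigma Y)_{xx}$,
\[
\frac{Y_t}n=\frac{\sigma Y_{xx}+2\sigma_xY_x}{\rho u}-w(w-Y)-(k+1)r(w-r).
\]
Where $Y\ge0$, we have $w\ge r$ and $w(w-Y)\ge(1-n)Y^2/n^2$. The maximum principle gives $Y\le\frac n{(1-n)t}$. So $f=\sigma^{1/n-1}$ satisfies $f_t\le f/t$.

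By \eqref{flow}, $\int_{t/2}^t\sigma^{1/n}\le\gamma_0^{-k}/k$. Combined with $f_t\le f/t$, this gives $\sigma^{1/n}\le C/t$ and $f\le Ct^{n-1}$. Here $C$ depends only on the exponents and on a lower bound for $\gamma_0$. For $0<t_1\le t$, integration by parts and $0\le v\le1$ give
\[
\Big|\int_{t_1}^tf\,v_t\Big|\le f(t_1)+f(t)+\int_{t_1}^t|f_t|\le2f(t_1)+2\int_{t_1}^t\frac{f(t')}{t'}\,dt'\le Ct_1^{n-1}.
\]
Differentiating \eqref{flow} in $x$ gives $(\gamma^{-k})_{xt}=-\frac{k\rho}nf\,v_t$. Therefore
\begin{equation}\label{iso}
\big|(\gamma^{-k})_x(t)-(\gamma^{-k})_x(t_1)\big|\le C_1\rho\,t_1^{n-1}.
\end{equation}

As in Step 1 of the last proof, $\gamma^{-k}$ converges uniformly to a Lipschitz function. If $\gamma$ were bounded, the solution would be global, contradicting $\int\gamma\ge t$. So $B\ne\emptyset$. Also, $|B|=0$ if $t^*<\infty$. As in Step 2, \eqref{iso} shows that $B$ contains no interior point at which $|(\gamma^{-k})_x(t_1)|>C_1\rho\,t_1^{n-1}$.

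Now let $|B|\ge\delta$, so that $t^*=\infty$. Add $\eta j^{-1}(1-\cos jx)$ to $\gamma_0^{-k}$, and renormalize $\sigma_0$ as before. By \eqref{flow} and Proposition \ref{prop:local}(ii), this changes $(\gamma^{-k})_x(t_1)$ by $\eta\sin jx+o(1)$. Apply \eqref{sine} with $\epsilon=C_1\rho\,t_1^{n-1}$ and $t_1$ large. For large $j$, it follows that $|B|<\delta$ on a neighborhood of the perturbed datum.
\end{proof}

\section{Behavior of the localizing solutions}\label{sec:beh}

Consider a solution from Theorem \ref{thm:loc} with $|B|=0$. Either the strain and the temperature blow up on $B$ in finite time, or the solution is global. We describe the second case. Below, $D$ is any compact interval disjoint from $B$.

\medskip
{\bf$\bullet$ strain:} By \eqref{holder}, $\gamma=O(t^{n/(1+m+n)})$ on $D$, while the mean strain grows like $t$. So the probability measures $\Gamma\,dx$ concentrate on $B$. As $|B|=0$, $\max_x\Gamma\to\infty$.

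\medskip
{\bf$\bullet$ temperature:} It is bounded on $D$, while $\max_x\Theta\to\infty$ by \eqref{holder}. The band heats up faster than any uniform shear.

\medskip
{\bf$\bullet$ strain rate:} On $D$, $u=\sigma^{1/n}\theta^A\gamma^{-M}\le C\sigma^{1/n}\to0$. Since $\int u=1$, all of the imposed shearing is transferred to the band.

\medskip
{\bf$\bullet$ velocity:} The oscillation of $v$ over $D$ tends to zero, so the material outside the band moves rigidly in the limit. If $B$ is a single point, as in the first example of Remark \ref{rem:ex}, then $v$ tends to a step function.

\medskip
{\bf$\bullet$ stress:} Apply \eqref{Sbound} on $[t,2t]$ at a maximum point of $\theta(\cdot,t)$. With \eqref{impulse} and Lemma \ref{lem:mono}, this gives for every $x$
\[
t\,\sigma(x,2t)\le\rho+Ct^\beta\big(\max\Theta(\cdot,t)\big)^\omega=o(t^\beta).
\]
Hence $\sigma/\sigma_s\to0$ uniformly. The stress collapses across the whole layer.

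\medskip
For the global solutions of Theorem \ref{thm:iso}, the strain is bounded on $D$ and $u=O(1/t)$ there. This differs from the self-similar solutions of \cite{LT}, whose strain grows without bound at every point. Between plates of prescribed velocity, the strain outside the band converges to a finite limit.

\appendix
\section{Local theory}

We use two classical results for the problem $w_t=Dw_{xx}+F$ on $[0,1]\times[0,T]$, with $w_x=0$ at $x=0,1$ and $D\ge c>0$.
\begin{itemize}
\item[(S)] \cite[Ch.~IV, \S5]{LSU} Let $D,F\in C^{\mu,\mu/2}$, and let $w_0\in C^{2+\mu}$ satisfy the boundary condition. There is a unique solution, and $\|w\|_{2+\mu,1+\mu/2}\le C(\|w_0\|_{2+\mu}+\|F\|_{\mu,\mu/2})$. The constant depends on $c$, $\|D\|_{\mu,\mu/2}$ and an upper bound for $T$. The corresponding local estimate holds away from $t=0$.
\item[(KS)] \cite{KS}, after even reflection. Bounds on $D$, $|F|$ and $|w|$ give a H\"older bound on $w$, with some positive exponent, away from $t=0$.
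\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Given $\tilde\sigma$ near $\sigma_0$ in $C^{\mu,\mu/2}$, solve the ordinary differential equations for $(\gamma,\theta)$. Evaluate the diffusion coefficient and the reaction term of \eqref{stress} at $(\tilde\sigma,\gamma,\theta)$, and solve for $\sigma$ by (S). These coefficients depend in a locally Lipschitz way, in $C^{\mu,\mu/2}$, on $\tilde\sigma$ and on $(\gamma_0,\theta_0)\in C^\mu\times C^\mu$. On functions that vanish at $t=0$, the embedding $C^{2+\mu,1+\mu/2}\subset C^{\mu,\mu/2}$ has a norm that tends to zero with $T$. So $\tilde\sigma\mapsto\sigma$ is a contraction for small $T$.

The time step depends only on lower bounds for the data and on their norm in $C^{2+\mu}\times C^\mu\times C^\mu$. The fixed point is Lipschitz in that norm. Iteration gives the maximal solution and (ii). The $C^1$ regularity of $\gamma$ and $\theta$ is differentiability with respect to a parameter. The coefficients have H\"older continuous time derivatives, so (S) applied to difference quotients in time gives the regularity of $\sigma_t$.

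For (i), suppose that $t^*<\infty$ and that $\sigma,\gamma,\theta$ are bounded. The reaction term is then at least $-C\sigma$, so $\sigma$ is bounded below by a positive constant. By (KS), $\sigma$ is H\"older continuous up to $t^*$, and hence so are $\gamma$ and $\theta$. Two applications of (S) bound $\sigma$ in $C^{2+\mu,1+\mu/2}$, and the solution extends past $t^*$.
\end{proof}

\end{document}
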